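\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Numbers of gap eigenvalues]{Numbers of gap eigenvalues for the 1D Schr\"odinger operator with periodic plus compactly supported potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
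Let $H=-\frac{d^2}{dx^2}+p+q$ on the real line, with $p$ periodic and $q\ne0$ compactly supported. Let $\si_n$ be the number of eigenvalues of $H$ in the $n$-th open gap, where $n=0$ refers to the unbounded gap. For every $p$ we show that:
1) a sequence $(\si_n)$ occurs for some $q$ if and only if $\si_n\le2$ for large $n$ and, in addition, $\si_0\ge1$, or some $\si_k\ge2$, or $\si_n=1$ for large $n$;
2) if $\int q\le0$, then there is an eigenvalue below the continuous spectrum or there are two in one gap;
3) any values $\si_n\in\{0,1,2\}$, together with $2-\si_n$ antibound states, are produced in all bounded open gaps at once by some $q$ supported in one period;
4) if $p$ is real analytic, then smooth $q$ produce exactly the sequences with $\si_n=1$ for large $n$.
\end{abstract}

\maketitle

\section{Introduction}

We study the operator $H=H_0+q$ in $L^2(\R)$. Here $H_0=-\frac{d^2}{dx^2}+p$ with a real 1-periodic $p\in L^2(0,1)$, and $q$ lies in the class $\cQ$ of real compactly supported functions in $L^2(\R)$. We put $q_0=\int_\R q\,dx$ and $p_0=\int_0^1p\,dx$. The spectrum of $H_0$ is
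$$
\Sigma=\bigcup_{n\ge1}[E_{n-1}^+,E_n^-],\qquad 0=E_0^+<E_1^-\le E_1^+<E_2^-\le\dots,
$$
where $E_0^+=0$ is a normalization. The gaps are $\ga_0=(-\infty,0)$ and $\ga_n=(E_n^-,E_n^+)$. Let
$$
\cN=\{n\ge1:\ga_n\ne\emptyset\},\qquad \cN_0=\cN\cup\{0\},
$$
and let $\si_n(q)$, $n\in\cN_0$, be the number of eigenvalues of $H$ in $\ga_n$. Below, ``almost all'' means all but finitely many. Each $\si_n(q)$ is finite and $\si_n(q)\le2$ for almost all $n$ (Rofe-Beketov \cite{Rb}). If $q_0\ne0$, then $\si_n(q)=1$ for almost all $n\in\cN$ (Zheludev \cite{Zh}, see also \cite{F2}, \cite{GS}).

Let $\Delta(\la)$ be the Lyapunov function of $H_0$, let $\Lambda$ be the two-sheeted Riemann surface of $\Omega=(1-\Delta^2)^{1/2}$, and set
$$
D(\la)=\det(I+q(H_0-\la)^{-1}),\qquad \Xi=2i\Omega D.
$$
The function $\Xi$ is analytic on $\Lambda$. The two copies of $\overline\ga_n$, $n\in\cN$, form a circle in $\Lambda$, on which $\Xi$ is real. As in \cite{K1}, the zeros of $\Xi$ on this circle are called \emph{states}. A state is an eigenvalue if it lies in the physical copy of $\ga_n$, an \emph{antibound state} if it lies in the other copy, and a \emph{virtual state} if it is an endpoint.

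Korotyaev \cite[Theorem 1.3(i)]{K1}, \cite{K2} showed that every sequence with values in $\{0,2\}$ agrees with $\si_n(q)$ for large $n$, for a suitable $q$. We determine exactly which sequences occur when all gaps are taken into account.

\medskip
\noindent{\bf Definition.} {\it A sequence $\si=(\si_n)_{n\in\cN_0}$ of nonnegative integers is realized by $q$ if $\si_n(q)=\si_n$ for every $n\in\cN_0$.}

\begin{theorem}\label{T1}
A sequence $\si$ is realized by a nonzero $q\in\cQ$ if and only if $\si_n\le2$ for almost all $n$ and at least one of the following holds:
\begin{itemize}
\item[(a)] $\si_k\ge2$ for some $k\in\cN$;
\item[(b)] $\si_0\ge1$;
\item[(c)] $\si_n=1$ for almost all $n\in\cN$.
\end{itemize}
In this case $q$ can be chosen so that $\|q\|_{L^1}+\|q\|_{L^\infty}$ is arbitrarily small, $H$ has no virtual states, and $H$ has exactly $2-\si_n$ antibound states in $\ga_n$ for almost all $n\in\cN$.
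\end{theorem}

\noindent{\bf Remark.} 1) If $\cN$ is finite, then (c) is automatic and every sequence occurs.

2) If $\cN$ is infinite, the Rofe-Beketov bound is not the only restriction. For instance, the whole discrete spectrum of $H$ can consist of two or of three points in a given bounded gap, but never of one such point.

\medskip
The new restriction comes from part i) of the next theorem.

\begin{theorem}\label{T2}
Let $q\in\cQ$ be nonzero and $q_0\le0$.

\noindent i) Either $\si_0(q)\ge1$, or $\si_k(q)\ge2$ for some $k\in\cN$.

\noindent ii) If $\si_0(q)=0$ and $\supp q\subset[0,t]$, $t\in\N$, then
$$
\si_k(q)\le 4+\frac t\pi\Big(\sqrt{E_k^+}+\sqrt{p_0}\Big),\qquad k\in\cN.
$$
\end{theorem}

\noindent{\bf Remark.} 1) For $p=0$, part i) is the classical fact that $q_0\le0$ forces a negative eigenvalue, see \cite{Si}.

2) Let $\cN$ be infinite. The sequence with $\si_k=M\ge2$ and all other terms zero is realizable, and any potential realizing it has $q_0=0$. By ii), the support of this potential must grow with $M$. So Theorem \ref{T1} does not hold with a fixed support.

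\medskip
For the values $0,1,2$ in the bounded gaps, one period is enough.

\begin{theorem}\label{T3}
For any numbers $\si_n\in\{0,1,2\}$, $n\in\cN$, there is a bounded $Q\in\cQ$ with $\supp Q\subset[0,1]$ and the following property. For all sufficiently small $\ve>0$ and for every $n\in\cN$, the operator $H_0+\ve Q$ has exactly $\si_n$ eigenvalues and $2-\si_n$ antibound states in $\ga_n$.
\end{theorem}

For smooth potentials the answer changes.

\begin{theorem}\label{T4}
Let $p\in C^\infty(\R)$.

\noindent i) Let $q\in C_0^\infty(\R)$ be real and nonzero. Suppose that, for some $c,C>0$, we have $|\ga_n|\le Ce^{-cn}$ for all $n\in\cN$ with $\si_n(q)\ge2$. Then $\si_n(q)=1$ for almost all $n\in\cN$.

\noindent ii) Every sequence satisfying {\rm(c)} is realized by a nonzero $q\in C_0^\infty(\R)$. If $p$ is real analytic, then no other sequence is.

\noindent iii) There exist $p\in C^\infty(\R)$ with infinite $\cN$ and $q\in C_0^\infty(\R)$ such that $\si_n(q)=2$ for almost all $n\in\cN$.
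\end{theorem}

\noindent{\bf Remark.} 1) Thus for analytic $p$ and smooth $q\ne0$, Zheludev's theorem holds without the assumption $q_0\ne0$. By iii), analyticity cannot be weakened to smoothness.

2) If $p$ is smooth and $\cN$ is infinite, then by i) every smooth $q\ne0$ creates infinitely many eigenvalues.

3) We do not classify the sequences realized by smooth $q$ when $p$ is smooth but not analytic. In Theorem \ref{T1} we do not control the antibound states in finitely many gaps.

\medskip
The closest earlier results are those of \cite{K1}, \cite{K2} quoted above and their half-line analogues in \cite{KS}. They concern distant gaps only. Eigenvalues created near a band edge by a small localized perturbation are studied in \cite{BG}. Our counting angle is the relative Pr\"ufer angle of Kr\"uger and Teschl \cite{KT}.

Trace formulas of Zakharov--Faddeev type on a finite-gap background are given in \cite{MT}, and Levinson formulas for the perturbed Hill operator in \cite{F2}. We use a trace formula whose weight is adapted to the sign of the spectral shift function in each gap. The derivatives of products of solutions used in Section 4 come from P\"oschel and Trubowitz \cite{PT}. Deformations moving each band edge $E$ with velocity $1/(E-\zeta)$, where $\zeta$ is a critical point of $\Delta$, are the isoperiodic flows of Grinevich and Schmidt \cite{GrS}.

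Section 2 expresses $\si_n(q)$ through angles attached to the band edges. Section 3 contains the trace formula. In Section 4 we construct perturbations supported in one period and combine them. The theorems are proved in Section 5.

\section{Preliminaries}

We write $\{f,g\}=fg'-f'g$ and $z=\sqrt\la$ with $\Im z\ge0$; a dot denotes $\partial_\la$. Positive constants $c,C$ never depend on the number of the gap or on the small parameter $\ve$. After an integer translation we may assume that $\supp q\subset[0,t]$.

We use the following standard facts, see \cite{M}, \cite{PT}, \cite{Tr}. Let $\vt,\vp$ solve $-y''+py=\la y$ with $\vt(0)=\vp'(0)=1$ and $\vt'(0)=\vp(0)=0$, so that $2\Delta=\vt(1,\cdot)+\vp'(1,\cdot)$. As $z\to+\infty$, locally uniformly in $x$,
\begin{equation}\label{as}
(\vt,\vt'/z)=(\cos zx,-\sin zx)+O(1/z),\qquad (z\vp,\vp')=(\sin zx,\cos zx)+O(1/z).
\end{equation}
We have $E_n^\pm=(\pi n)^2+O(1)$ and $(|\ga_n|)_{n\ge1}\in\ell^2$. The zeros $\mu_n$ of $\vp(1,\cdot)$ and $\zeta_n$ of $\dot\Delta$ are simple and lie in $[E_n^-,E_n^+]$, $n\ge1$. For $n\in\cN$ we have $\zeta_n\in\ga_n$. For $n\in\cN_0$ the monodromy matrix differs from $\pm I$ on $\overline\ga_n$. The Hadamard factorizations give
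\begin{equation}\label{had}
\frac{\vp(1,\la)}{-2\dot\Delta(\la)}=\prod_{m\in\cN}\frac{\la-\mu_m}{\la-\zeta_m}.
\end{equation}

Let $\psi_\pm=\vt+m_\pm\vp$ be the Floquet solutions, which decay at $\pm\infty$ when $\la\notin\Sigma$. Let $Y(x,\la)$ be the value at $x+1$ of the solution with $y(x)=0$, $y'(x)=1$. Then $Y$ is entire in $\la$ and
\begin{equation}\label{Y}
Y(x,\la)=\vp(1,\la)\psi_+(x,\la)\psi_-(x,\la),\qquad \int_0^1Y(x,\la)\,dx=-2\dot\Delta(\la).
\end{equation}

Put $I_0=\{0\}$ and $I_m=[E_m^--\varkappa|\ga_m|,E_m^++\varkappa|\ga_m|]$ for $m\in\cN$. We fix $\varkappa>0$ so small that these sets are disjoint. Then $\dist(I_m,I_n)\ge c|m^2-n^2|$.

\begin{lemma}\label{Lprod}
i) Let $\la\in I_n$ and $\beta_m,\beta_m'\in I_m$. The product of the factors $(\la-\beta_m)/(\la-\beta'_m)$ over any subset of $\cN\setminus\{n\}$ converges absolutely and lies in $[c,C]$.

\noindent ii) $|E_n^\pm-\zeta_n|\ge c|\ga_n|$ for all $n\in\cN$.
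\end{lemma}

\begin{proof}
i) Each factor is positive. The modulus of its logarithm is at most $|I_m|/\dist(I_m,I_n)\le C/|m^2-n^2|$, and the sum of these bounds is bounded in $n$.

ii) The function $\Delta^2-1$ has order $1/2$ and zeros $0,E_m^\pm$. Its logarithmic derivative vanishes at $\zeta_n$. Hence $a=\zeta_n-E_n^-$ and $b=E_n^+-\zeta_n$ satisfy $|1/a-1/b|\le C$. Since $a+b=|\ga_n|\le C$, both $a/b$ and $b/a$ are bounded.
\end{proof}

An \emph{edge} is an endpoint $E=E_n^\pm$ of a gap $\ga_n$, $n\in\cN_0$. For such $E$ put $s_E=\pm1$ and $n_E=\max\{n,1\}$. Let $\psi_E$ be a real solution of $-y''+py=Ey$ with $\psi_E(x+1)=\Delta(E)\psi_E(x)$ and $\int_0^1\psi_E^2=1$. Write
$$
\Big(\psi_E(0),\frac{\psi_E'(0)}{\pi n_E}\Big)=a(\cos\phi_E,-\sin\phi_E),\qquad a>0,
$$
and let $\chi_E$ be the solution with
$$
\Big(\chi_E(0),\frac{\chi_E'(0)}{\pi n_E}\Big)=-\frac{s_E}{a\pi n_E}(\sin\phi_E,\cos\phi_E).
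$$
Then $\{\psi_E,\chi_E\}=-s_E$. By \eqref{as}, locally uniformly in $x$ and with $n=n_E$,
\begin{equation}\label{edge}
\begin{aligned}
\psi_E&=\sqrt2\cos(\pi nx+\phi_E)+O(n^{-1}),\\
\chi_E&=-\frac{s_E}{\sqrt2\pi n}\sin(\pi nx+\phi_E)+O(n^{-2}).
\end{aligned}
\end{equation}
Since the Wronskian is constant, there is a real $\tau_E$ with
\begin{equation}\label{tau}
\chi_E(x+1)=\Delta(E)\big(\chi_E(x)-\tau_E\psi_E(x)\big).
\end{equation}
This gives $Y(x,E)=s_E\Delta(E)\tau_E\psi_E^2(x)$. Integrating and using \eqref{Y}, we get
\begin{equation}\label{YE}
\tau_E=-2s_E\Delta(E)\dot\Delta(E)>0,\qquad Y(x,E)=-2\dot\Delta(E)\psi_E^2(x).
\end{equation}

Let $f_\pm$ solve $-y''+(p+q)y=\la y$, with $f_-=\psi_-$ for $x\le0$ and $f_+=\psi_+$ for $x\ge t$. Then (see \cite{F1}, \cite[Section 2]{K1})
\begin{equation}\label{DW}
D=\frac{\{f_-,f_+\}}{\{\psi_-,\psi_+\}},\qquad \Xi=\vp(1,\cdot)\{f_-,f_+\}.
\end{equation}
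For an edge $E$ let $f_E$ be the solution at $\la=E$ which equals $\psi_E$ for $x\le0$. Write
$$
(f_E,f_E')=\rho\cos\om\,(\psi_E,\psi_E')+\rho\sin\om\,(\chi_E,\chi_E'),
$$
where $\rho>0$, $\om$ is continuous and $\om(0)=0$. Then
\begin{equation}\label{ang}
\om'=-s_Eq\,(\psi_E\cos\om+\chi_E\sin\om)^2,\qquad \{\psi_E,f_E\}=-s_E\rho\sin\om .
\end{equation}
We put $\om_E(q)=\om(t)$. The next lemma is a form of relative oscillation theory \cite{KT}.

\begin{lemma}\label{Lcount}
For $n\in\cN_0$ we have $\si_n(q)=\sum_E\lceil\om_E(q)/\pi\rceil$, where $E$ runs over the edges of $\ga_n$. An edge $E$ is a virtual state if and only if $\om_E(q)\in\pi\Z$.
\end{lemma}

\begin{proof}
The directions of the Cauchy data of $\psi_\pm$ are eigendirections of the monodromy matrix. They are continuous in $\la\in\overline\ga_n$, and at an edge $E$ both coincide with that of $\psi_E$. Let $\alpha_\pm$ and $\tilde\alpha$ be continuous Pr\"ufer angles of $\psi_\pm$ and $f_-$, defined by $(y',y)=r(\cos\alpha,\sin\alpha)$, with $\tilde\alpha=\alpha_-$ for $x\le0$. As is well known, $\alpha_-$ and $\tilde\alpha$ strictly increase with $\la\in\ga_n$, and $\alpha_+$ strictly decreases. The eigenvalues are the points of $\ga_n$ at which the increasing function $\Theta=(\tilde\alpha-\alpha_+)|_{x=t}$ lies in $\pi\Z$. Let $\delta_\pm=(\tilde\alpha-\alpha_-)(t,E_n^\pm)$.

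Let $n\ge1$, and normalize $\alpha_+=\alpha_-$ at $E_n^-$. As $H_0$ has no eigenvalues, $\alpha_--\alpha_+=\pi$ at $E_n^+$. So $\Theta$ runs over $(\delta_-,\pi+\delta_+)$, and $\si_n(q)=\lceil\delta_+/\pi\rceil+\lceil-\delta_-/\pi\rceil$. For $n=0$ take $\alpha_\pm\in(0,\pi)$. Then $\Theta\in(-\pi,0)$ for large negative $\la$, and $\Theta(0)=\delta_+$. Thus $\si_0(q)=\lceil\delta_+/\pi\rceil$.

The linear map $(A,B)\mapsto A(\psi_E',\psi_E)+B(\chi_E',\chi_E)$ has determinant $s_E$. Hence at $\la=E$ we have $s_E(\tilde\alpha-\alpha_-)=g_x(\om)$, where $g_x$ is an increasing homeomorphism of $\R$ which fixes each point of $\pi\Z$. This proves the formula.

Finally, by \eqref{Y}, \eqref{YE} and \eqref{DW}, the number $\Xi(E)$ is a nonzero multiple of $\{\psi_E,f_E\}(t)$. The last assertion now follows from \eqref{ang}.
\end{proof}

For a real function $Q\in L^1(0,1)$, extended by zero, put
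$$
\ell_E(Q)=\int_0^1Q\psi_E^2\,dx,\qquad a_E(Q)=-s_E\ell_E(Q).
$$
Let $F_E^Q$ be the map $\om(0)\mapsto\om(1)$ for the differential equation in \eqref{ang} with $q=Q$. It commutes with the shift by $\pi$.

\begin{lemma}\label{Lsmall}
i) Let $q\in\cQ$. For almost all edges $|\om_E(q)|<\pi/2$, and $\tan\om_E(q)=-s_Eq_0+o(1)$ as $E\to\infty$.

\noindent ii) Let $Q\in W^{1,1}(0,1)$. For small $\ve>0$, all edges $E$ and all $|\eta|\le\pi/4$ we have $|F_E^{\ve Q}(\eta)|<\pi/2$ and
$$
|\tan F_E^{\ve Q}(\eta)-\tan\eta-\ve a_E(Q)|\le C\ve n_E^{-2}(\ve+|\tan\eta|).
$$
\end{lemma}

\begin{proof}
The function $w=\tan\om$ satisfies $w'=-s_Eq(\psi_E+w\chi_E)^2$.

i) By \eqref{edge}, $|w|\le C\|q\|_{L^1}$ as long as $|w|\le n_E$. So for large $n_E$ the function $w$ stays bounded on $[0,t]$, and $w(t)=-s_E\int q\psi_E^2+O(1/n_E)$. It remains to apply \eqref{edge} and the Riemann--Lebesgue lemma.

ii) Here $|\om'|\le C\ve$. Hence $w$ is finite on $[0,1]$, $|w'|\le C\ve$, and
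$$
w(1)-w(0)-\ve a_E(Q)=-s_E\ve\int_0^1Q\,(2w\psi_E\chi_E+w^2\chi_E^2)\,dx .
$$
We have $w^2\chi_E^2\le Cn_E^{-2}(\ve+|w(0)|)$. By \eqref{edge}, $\int_0^x\psi_E\chi_E=O(n_E^{-2})$. An integration by parts then bounds $|\int_0^1Qw\psi_E\chi_E|$ by $Cn_E^{-2}\|Qw\|_{W^{1,1}}\le Cn_E^{-2}(\ve+|w(0)|)$.
\end{proof}

Lemmas \ref{Lcount} and \ref{Lsmall} i) recover, for $q\in\cQ$, the theorems of Rofe-Beketov and Zheludev.

\section{Analysis of the determinant $D$}

We recall some properties of $D$, see \cite{F1} and \cite[Section 2]{K1}. It is analytic in $\C\setminus\Sigma$, real on the gaps, and meromorphic on $\Lambda$. Its zeros in $\C\setminus\Sigma$ are simple and are the eigenvalues of $H$. Inside the bands,
\begin{equation}\label{unit}
|D|^2=1+|b|^2,\qquad b=\frac{m_+f_+(0,\cdot)-f_+'(0,\cdot)}{\{\psi_-,\psi_+\}}.
\end{equation}
Let $|z|\to\infty$ with $\dist(z,\pi\Z)\ge1$. Then the kernel of $(H_0-\la)^{-1}$ is $O(1/z)$ on $[0,t]^2$ and equals $i/(2z)+O(z^{-2})$ on the diagonal. Therefore
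\begin{equation}\label{Das}
D(\la)=1+\frac{iq_0}{2z}+O(z^{-2}).
\end{equation}

Let $\la_*\le0$ be the bottom of the spectrum of $H$. On $\C\setminus[\la_*,\infty)$ take the branch of $\log D$ which is real on $(-\infty,\la_*)$. On the gaps put $\xi(\la)=\frac1\pi\Im\log D(\la+i0)$. This is the spectral shift function. It is integer valued, drops by $1$ at each eigenvalue, and is constant between eigenvalues.

For $n\in\cN$ we order the edges of $\ga_n$ as follows:
$$
(e_n,e_n')=\begin{cases}(E_n^-,E_n^+)&\text{if }\xi\ge0\text{ on }\ga_n,\\ (E_n^+,E_n^-)&\text{otherwise.}\end{cases}
$$
Using principal square roots, define
$$
h(\la)=\frac iz\prod_{n\in\cN}\Big(\frac{\la-e_n}{\la-e_n'}\Big)^{1/2},\qquad \Phi=h\log D,\qquad d\nu(s)=\frac1\pi\Im\Phi(s+i0)\,ds .
$$
Let $\nu=\nu_+-\nu_-$ be the Jordan decomposition.

\begin{lemma}\label{Ltrace}
i) The measure $\nu$ is finite and supported in $[\la_*,\infty)$, and
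\begin{equation}\label{trace}
\nu(\R)=\frac{q_0}2,\qquad \Phi(\la)=\int\frac{d\nu(s)}{s-\la}.
\end{equation}
ii) The measure $\nu_-$ is carried by $[\la_*,0]$ and by the gaps $\ga_n$, $n\in\cN$, with $\si_n(q)\ge2$. Moreover, $\nu_-(\ga_n)\le C|\ga_n|/n$ for $n\in\cN$.

\noindent iii) If $\nu=0$, then $q=0$.
\end{lemma}

\begin{proof}
We begin with ii). Inside the bands $h(s+i0)\in i\R_+$, so $\pi\,d\nu=|h|\log|D|\,ds\ge0$ by \eqref{unit}. On the gaps $h(s+i0)$ is real and $d\nu=h\xi\,ds$. On $\ga_n$ the function $h(s+i0)$ is positive if $e_n=E_n^-$ and negative if $e_n=E_n^+$. Hence $h\xi\ge0$ on $\ga_n$, unless $\xi$ takes both positive and negative values there. In that case $\si_n(q)\ge2$ and $|\xi|\le\si_n(q)\le C$. Lemma \ref{Lprod} gives $\int_{\ga_n}|h|\le C|\ga_n|/n$. This proves ii) and shows that $\nu_-$ is finite.

i) The boundary values of $\Phi$ have only isolated singularities $s_0$, near which $\Phi=O(|\la-s_0|^{-1/2}\,|\log|\la-s_0||)$. Consider the circles $|\la|=R_N=\pi^2(N+\frac12)^2$, $N\to\infty$. On them $\sum_n|\ga_n|/|\la-e_n'|\to0$, so $h=(i/z)(1+o(1))$. By \eqref{Das},
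$$
\Phi=-\frac{q_0}{2\la}+o(1/\la).
$$
Apply Cauchy's theorem in the disks slit along $[\la_*,\infty)$. We get $\nu([\la_*,R_N])\to q_0/2$, so $\nu_+$ is finite as well. Cauchy's formula in the same domains gives the second identity in \eqref{trace}.

iii) If $\nu=0$, then $b=0$ inside the bands. So the Weyl functions $f_+'(0,\cdot)/f_+(0,\cdot)$ and $m_+$ of the potentials $p+q$ and $p$ on $(0,\infty)$ agree on a band, and hence everywhere. The Weyl function determines the potential (the Borg--Marchenko theorem), so $q=0$.
\end{proof}

\begin{lemma}\label{Lwkb}
Let $p\in C^\infty(\R)$ and $q\in C_0^\infty(\R)$. Then $\si_n(q)=1$ for almost all $n\in\cN$, or $\log D(-y^2)=O(y^{-J})$ as $y\to+\infty$ for every $J$.
\end{lemma}

\begin{proof}
Let $\supp q\subset(0,t)$. For $V\in\{p,p+q\}$ define
$$
u_1=\frac V2,\qquad 2u_{j+1}=-u_j'-\sum_{l=1}^{j-1}u_lu_{j-l},\qquad M_V=iz+\sum_{j=1}^J\frac{u_j}{(iz)^j}.
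$$
Then $M_V'+M_V^2=V-z^2+O(z^{-J})$ uniformly on $\R$, and $M_{p+q}=M_p$ outside $\supp q$. Also
$$
S:=\int_0^t(M_{p+q}-M_p)\,dx=\sum_{j=1}^J\frac{\kappa_j}{(iz)^j},
$$
where the $\kappa_j$ are real and independent of $J$.

Suppose first that some $\kappa_j\ne0$, and let $J$ be the least such index. Let $z\to+\infty$. Let $y_V$ solve $-y''+Vy=z^2y$ with $y_V(0)=1$, $y_V'(0)=M_p(0)$. The function $\exp\int_0^xM_V$ has the same initial data and solves this equation with $V$ replaced by $V+O(z^{-J})$. So at $x=t$,
$$
(y_{p+q},y_{p+q}'/z)=e^S(y_p,y_p'/z)+O(z^{-J-1}).
$$
Both Wronskians $\{\Re y_V,\Im y_V\}$ equal $\Im M_p(0)=z+O(1/z)$. Hence $|e^S|=1+O(z^{-J-1})$. Thus $J$ is odd and $S=i\kappa z^{-J}$ with a real constant $\kappa\ne0$.

If $z^2=E$ is an edge, then $\psi_E=\Re(\beta y_p)$ and $f_E=\Re(\beta y_{p+q})$ for some complex $\beta\ne0$. Therefore
$$
\{\psi_E,f_E\}(t)=-|\beta|^2z\big(\kappa z^{-J}+O(z^{-J-1})\big),
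$$
and this has the same sign at all large edges. By \eqref{ang} and Lemma \ref{Lsmall} i), for large $n$ one of the angles $\om_{E_n^\pm}(q)$ lies in $(0,\pi/2)$ and the other in $(-\pi/2,0)$. So $\si_n(q)=1$.

Suppose now that all $\kappa_j=0$. Fix $J$ and let $z=iy$ with $y$ large. The functions $w_p=\psi_+'/\psi_+$ and $w_{p+q}=f_+'/f_+$ are negative and bounded on $[0,\infty)$. The difference $d=w_V-M_V$ is bounded and satisfies
$$
d'+(w_V+M_V)d=O(y^{-J}),\qquad w_V+M_V\le-y/2.
$$
Integrating from $+\infty$ we get $d=O(y^{-J-1})$. By \eqref{DW},
$$
D=\exp\Big(-\int_0^t(w_{p+q}-w_p)\,dx\Big)\,\frac{w_{p+q}(0)-m_-}{w_p(0)-m_-},
$$
where $m_->0$. Since $S=0$ and $M_{p+q}(0)=M_p(0)$, we conclude that $D=1+O(y^{-J-1})$.
\end{proof}

\section{Construction of perturbations}

We first prescribe the numbers $\ell_E(Q)$ at all edges simultaneously.

\begin{lemma}\label{Llin}
Let $k\in\cN$, let $\beta_m\in I_m$ for $m\in\cN\setminus\{k\}$, and put
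$$
R(\la)=\frac1{\la-\zeta_k}\prod_{m\in\cN\setminus\{k\}}\frac{\la-\beta_m}{\la-\zeta_m}.
$$
There is a real $Q\in W^{1,1}(0,1)$ with $\int_0^1Q=0$ and $\ell_E(Q)=R(E)$ for every edge $E$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Fix $m\in\cN$. Let $u=\vp(\cdot,\mu_m)$, and let $v$ be either $\vt(\cdot,\mu_m)$ or $\pi m\vp(\cdot,\mu_m)$. Put
$$
X=(uv)',\qquad d=\tfrac12\big(u'(1)v'(1)-v'(0)\big).
$$
Since $u(0)=u(1)=0$, we have $\int_0^1X=0$. For $\la$ inside a band,
$$
\big(\{u,\psi_+\}\{v,\psi_-\}\big)'=(\mu_m-\la)\big(uv(\psi_+\psi_-)'-X\psi_+\psi_-\big).
$$
Integrate over $[0,1]$. The right side gives $2(\la-\mu_m)\int_0^1X\psi_+\psi_-$. The left side gives $2d$, because the Floquet multipliers of $\psi_\pm$ are reciprocal and $u'(1)v(1)=v(0)$. By \eqref{Y} and analyticity,
\begin{equation}\label{XY}
\int_0^1X(x)Y(x,\la)\,dx=\frac{d\,\vp(1,\la)}{\la-\mu_m},\qquad\la\in\C.
\end{equation}

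\emph{Step 2.} Let $X^0=\cos2\pi mx$ for the first choice of $v$ and $X^0=\sin2\pi mx$ for the second. From \eqref{as} and $X'=2(p-\mu_m)uv+2u'v'$ we obtain
\begin{equation}\label{Xas}
X=X^0+O(1/m),\qquad X'=(X^0)'+O(1+|p|).
\end{equation}
Choose the $v$ with the larger $|d|$, and denote the resulting objects by $X_m,d_m$. We claim that
\begin{equation}\label{dm}
|d_m|\ge c|\ga_m|.
\end{equation}
First, $d_m\ne0$. Otherwise $\vp'(1,\mu_m)^2=1$ and $\vt'(1,\mu_m)=0$, so the monodromy matrix at $\mu_m$ would be $\pm I$. It remains to consider large $m$. Let $E=E_m^+$. By \eqref{XY}, \eqref{YE} and \eqref{had}, for either choice of $v$,
$$
\ell_E(X)=\frac d{E-\zeta_m}\prod_{j\in\cN\setminus\{m\}}\frac{E-\mu_j}{E-\zeta_j}.
$$
So $|\ell_E(X)|\le C|d_m|/|\ga_m|$ by Lemma \ref{Lprod}. On the other hand, by \eqref{edge} and \eqref{Xas} the two values of $\ell_E(X)$ are $\frac12\cos2\phi_E+O(1/m)$ and $-\frac12\sin2\phi_E+O(1/m)$. This proves \eqref{dm}.

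\emph{Step 3.} We have the partial fraction expansion
$$
\Pi(\la):=\frac1{\la-\mu_k}\prod_{m\in\cN\setminus\{k\}}\frac{\la-\beta_m}{\la-\mu_m}=\sum_{m\in\cN}\frac{b_m}{\la-\mu_m},\qquad |b_m|\le\frac{C|\ga_m|}{m^2}.
$$
Indeed, for a finite subproduct the expansion is elementary. By Lemma \ref{Lprod} i) its residues obey this bound uniformly and converge. So we may pass to the limit by dominated convergence.

Put $Q=\sum_{m\in\cN}(b_m/d_m)X_m$. The coefficients are $O(m^{-2})$, so the series converges uniformly and $\int_0^1Q=0$. In the differentiated series, the trigonometric part in \eqref{Xas} converges in $L^2$ and the remainder converges in $L^1$. Hence $Q\in W^{1,1}(0,1)$. By \eqref{XY} and \eqref{had},
$$
\frac1{-2\dot\Delta(\la)}\int_0^1Q(x)Y(x,\la)\,dx=\frac{\vp(1,\la)\Pi(\la)}{-2\dot\Delta(\la)}=R(\la).
$$
Letting $\la\to E$ and using \eqref{YE} finishes the proof.
\end{proof}

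Let $Q_k$ denote the function obtained when all $\beta_m=\zeta_m$. Thus $\ell_E(Q_k)=1/(E-\zeta_k)$.

We say that a real $Q\in W^{1,1}(0,1)$ \emph{has pattern} $r=(r_n)_{n\in\cN_0}$ if $|a_E(Q)|\ge cn_E^{-2}$ for all edges, and each $\ga_n$ has exactly $r_n$ edges with $a_E(Q)>0$.

\begin{lemma}\label{Lpat}
Let $r_n\in\{0,1,2\}$, $n\in\cN_0$. A function $Q$ with pattern $r$ exists in each of the following cases:
\begin{itemize}
\item[(A)] $r_0=0$, and $r_k=2$ for some $k\in\cN$;
\item[(B)] $r_0=1$, and $r_k=0$ for some $k\in\cN$;
\item[(C)] $r_0=0$, all $r_n\le1$, and $r_n=1$ for almost all $n\in\cN$.
\end{itemize}
In cases {\rm(A)} and {\rm(B)} we can also achieve $|a_E(Q)|\le Cn_E^{-2}$, and in case {\rm(C)} we can achieve $\int_0^1Q=1$.
\end{lemma}

\begin{proof}
Let $\beta_m$ be $\zeta_m$, the left end of $I_m$, or the right end of $I_m$. The signs of $(\la-\beta_m)/(\la-\zeta_m)$ at $(E_m^-,E_m^+)$ are then $(+,+)$, $(-,+)$ or $(+,-)$, respectively. By Lemma \ref{Lprod} ii), the moduli of these values lie in $[c,C]$. Outside $I_m$ the factor is positive.

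By Lemma \ref{Llin}, we can take $Q$ with $\ell_E(Q)=-R(E)$ in case (A) and $\ell_E(Q)=R(E)$ in case (B). The factor $1/(\la-\zeta_k)$ gives the required values of $r_0$ and $r_k$. For $m\ne k$, the three choices of $\beta_m$ give the three values $r_m=0,1,2$ in some order, independently of the other choices. Lemma \ref{Lprod} gives $cn_E^{-2}\le|R(E)|\le Cn_E^{-2}$.

In case (C), let $m$ run over the finite set $\{m\in\cN:r_m=0\}$, and let $\beta_m$ be the left end of $I_m$. Write
$$
\prod_m\frac{\la-\beta_m}{\la-\zeta_m}=1+\sum_m\frac{c_m}{\la-\zeta_m}.
$$
Then $Q=1+\sum_mc_mQ_m$ has the required properties.
\end{proof}

We now place such functions one after another. Let $P_E$ be the increasing homeomorphism of $\R$ which fixes $\pi\Z$ pointwise and satisfies
$$
\cot P_E(\om)=\cot\om-\tau_E.
$$
Note that $P_E(\om)\ge\om$. Let $L\in\N$. By \eqref{tau}, $P_E^L(\om)$ is the angle of $\pm f_E$ with respect to the basis $\psi_E(\cdot-L)$, $\chi_E(\cdot-L)$. Hence, if $\supp q\subset[0,L]$ and $\supp Q\subset[0,1]$, then
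\begin{equation}\label{glue}
P_E^L\,\om_E\big(q+Q(\cdot-L)\big)=F_E^Q\big(P_E^L\,\om_E(q)\big).
\end{equation}

Call a family of integers $N=(N_E)$, indexed by the edges, \emph{attainable} if for every $\delta>0$ there are $L\in\N$ and $q\in\cQ$ with $\supp q\subset[0,L]$ such that
$$
\|q\|_{L^1}+\|q\|_{L^\infty}\le\delta,\qquad |P_E^L\om_E(q)-\pi N_E|\le\delta n_E^{-2}\quad\text{for all }E.
$$
The zero family is attainable, with $q=0$.

Let $N$ be attainable and let $Q$ have some pattern. For small $\ve>0$ take $q,L$ corresponding to $\delta=\ve^2$, and put $q_\ve=q+\ve Q(\cdot-L)$. Then $\|q_\ve\|_{L^1}+\|q_\ve\|_{L^\infty}=O(\ve)$. By \eqref{glue} and Lemma \ref{Lsmall} ii), uniformly in $E$,
\begin{equation}\label{step}
P_E^L\om_E(q_\ve)=\pi N_E+\eta_E,\qquad |\eta_E|<\frac\pi2,\qquad \tan\eta_E=\ve a_E(Q)(1+O(\ve)).
\end{equation}

\begin{lemma}\label{Ladd}
Let $N$ be attainable and $k\in\cN_0$. There is an edge $E_*$ of $\ga_k$ such that the family obtained from $N$ by adding $1$ to $N_{E_*}$ is attainable.
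\end{lemma}

\begin{proof}
Choose $Q$ with $cn_E^{-2}\le|a_E(Q)|\le Cn_E^{-2}$, such that $a_E(Q)>0$ exactly at the edges of $\ga_k$. This is possible by Lemma \ref{Lpat} (A) if $k\ge1$ and by (B) if $k=0$. If $\cN$ is empty, take $Q=-1$.

For $k\ge1$ we may assume that $\tau_Ea_E(Q)$ takes different values at the two edges of $\ga_k$. To arrange this, add to $Q$ a small multiple of $Q_m$ with $m\ne k$, or a small constant if $\cN=\{k\}$. This moves the two numbers $a_{E_k^\pm}(Q)$ in opposite directions and preserves the other properties of $Q$.

Let $E_*$ be the edge of $\ga_k$ with the largest $\tau_Ea_E(Q)$. Choose $K>0$ such that $K\tau_Ea_E(Q)>1$ at $E_*$, and $K\tau_Ea_E(Q)<1$ at the other edge of $\ga_k$, if there is one. Let $M=\lfloor K/\ve\rfloor$. For small $\ve$ we have $\supp q_\ve\subset[0,L+M]$, and by \eqref{step},
$$
P_E^{L+M}\om_E(q_\ve)=\pi N_E+P_E^M(\eta_E).
$$
If $E$ is not an edge of $\ga_k$, then $-C\ve n_E^{-2}\le\eta_E\le P_E^M(\eta_E)<0$. If $E$ is an edge of $\ga_k$, then $P_E^M(\eta_E)\in(0,\pi)$ and
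$$
\cot P_E^M(\eta_E)=\frac1\ve\Big(\frac1{a_E(Q)}-K\tau_E+O(\ve)\Big).
$$
As $\ve\to0$, this angle tends to $\pi$ at $E_*$ and to $0$ at the other edge. So the pair $q_\ve$, $L+M$ meets the definition for any given $\delta$, once $\ve$ is small.
\end{proof}

\section{Proof of Theorems \ref{T1}--\ref{T4}}

For the antibound states we use the following result \cite[Theorem 1.1(iii)]{K1}, \cite[Theorem 1.1(iv)]{K2}:

\smallskip
\noindent$(*)$ {\it Let $\supp q\subset[0,t]$. There is $n_0$, depending only on $p$, $t$ and an upper bound for $\|q\|_{L^1}$, such that for each $n\in\cN$ with $n\ge n_0$ the circle over $\overline\ga_n$ carries exactly two states, and both are simple.}

\begin{proof}[Proof of Theorem \ref{T2}]
i) Suppose that $\si_0(q)=0$ and $\si_n(q)\le1$ for all $n\in\cN$. Then $\la_*=0$, and $\nu\ge0$ by Lemma \ref{Ltrace} ii). Since $\nu(\R)=q_0/2\le0$, we get $\nu=0$. Hence $q=0$, a contradiction.

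ii) Since $H\ge0$, the solutions $f_-(\cdot,\la)$, $\la<0$, are positive. So is their limit $f$ at $\la=0$, which equals $\psi=\psi_-(\cdot,0)>0$ for $x\le0$. For $x\ge t$ we have $f=\psi(A+B\int_t^x\psi^{-2})$, and positivity forces $A>0$, $B\ge0$. Thus $w=f'/f$ satisfies $w(t)\ge(\psi'/\psi)(t)=w(0)$. Integrating $w'+w^2=p+q$ gives $\int_0^tw^2\le tp_0$, whence $\int_0^t|w|\le t\sqrt{p_0}$.

Let $z=\sqrt{E_k^+}$, and let $y\ne0$ be a real solution of $-y''+(p+q)y=z^2y$ with $y(0)=0$. Write $y=r\sin\alpha$, $y'-wy=zr\cos\alpha$, with $\alpha(0)=0$. Then $\alpha'=z+w\sin2\alpha$, so $y$ has at most $t(z+\sqrt{p_0})/\pi$ zeros in $(0,t)$. By Sturm's theorem this bounds the number of Dirichlet eigenvalues on $[0,t]$ below $E_k^+$.

Dirichlet conditions at $0$ and $t$ change the resolvent of $H$ by an operator of rank at most two. Each of the two periodic half-line operators has at most one eigenvalue in $\ga_k$. The estimate follows.
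\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $q\ne0$ realize $\si$. By Lemmas \ref{Lcount} and \ref{Lsmall} i), $\si_n\le2$ for almost all $n$. If (a) and (b) fail, then $q_0>0$ by Theorem \ref{T2} i), and the same two lemmas give (c).

Conversely, let $\si$ satisfy the conditions. Define $r$ by the first applicable rule:
\begin{itemize}
\item if (c) holds, put $r_0=0$ and $r_n=\min\{\si_n,1\}$ for $n\in\cN$;
\item if (a) holds, put $r_0=0$ and $r_n=\min\{\si_n,2\}$ for $n\in\cN$;
\item otherwise put $r_0=1$ and $r_n=\si_n$ for $n\in\cN$.
\end{itemize}
In the last case $\si_0\ge1$, $\si_n\le1$ for all $n\in\cN$, and $\si_k=0$ for some $k\in\cN$. So in every case Lemma \ref{Lpat} provides a function $Q$ with pattern $r$.

The numbers $\si_n-r_n$ are nonnegative, and almost all of them vanish. Applying Lemma \ref{Ladd} finitely many times, we obtain an attainable family $N$ whose sum over the edges of each $\ga_n$ is $\si_n-r_n$. Form $q_\ve$ from $N$ and $Q$. For small $\ve$, \eqref{step} gives $\om_E(q_\ve)\notin\pi\Z$ and
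$$
\lceil\om_E(q_\ve)/\pi\rceil=\begin{cases}N_E+1,&a_E(Q)>0,\\ N_E,&a_E(Q)<0,\end{cases}
$$
for all edges. By Lemma \ref{Lcount}, $q_\ve$ realizes $\si$ and there are no virtual states. In particular $q_\ve\ne0$. The norms of $q_\ve$ are $O(\ve)$, and the number of antibound states follows from $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Put $r_n=\si_n$ for $n\in\cN$. Put $r_0=0$ if some $\si_k=2$ or all $\si_n=1$, and $r_0=1$ otherwise. Let $Q$ have pattern $r$. By Lemma \ref{Lsmall} ii) with $\eta=0$ and Lemma \ref{Lcount}, for small $\ve$ we have $\si_n(\ve Q)=\si_n$ for all $n\in\cN$, and there are no virtual states.

It remains to show that each circle carries exactly two states. For $n\ge n_0$ this is $(*)$, with $n_0$ independent of $\ve\le1$. Let $n<n_0$. As $\ve\to0$, $\Xi\to2i\Omega$ locally uniformly on $\Lambda$, see \cite[Lemma 3.2]{K1}. Near the circle, the only zeros of $\Omega$ are the simple zeros $E_n^\pm$. By Hurwitz's theorem, $\Xi$ has there exactly one simple zero near each edge and no others. Since $\Xi$ is real on the circle, its zeros are symmetric with respect to the circle. So both zeros lie on it.
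\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
i) Suppose the conclusion fails. By Lemma \ref{Lwkb}, $\Phi(\la_*-y)=O(y^{-J})$ as $y\to+\infty$, for every $J$. Translate $\nu$ and $\nu_\pm$ by $-\la_*$ and keep the notation. These measures now live on $[0,\infty)$, and
$$
\int\frac{d\nu(s)}{s+y}=O(y^{-J})\qquad\text{for every }J.
$$
By Lemma \ref{Ltrace} ii) and the hypothesis, $\int\cosh(a\sqrt s)\,d\nu_-<\infty$ for some $a>0$.

We show by induction that $\nu_+$ and $\nu_-$ have the same moments. If the moments of order less than $j$ agree, then
$$
\int\frac{ys^j}{s+y}\,d\nu(s)=y(-y)^j\int\frac{d\nu(s)}{s+y}\to0\qquad\text{as }y\to+\infty.
$$
Monotone convergence then gives $\int s^jd\nu_+=\int s^jd\nu_-$.

Consequently $\int\cosh(a\sqrt s)\,d\nu_+<\infty$ as well. The functions $\int\cos(x\sqrt s)\,d\nu_\pm(s)$ are analytic in the strip $|\Im x|<a$ and have the same Taylor series at $0$. So they coincide, and $\nu_+=\nu_-$. By Lemma \ref{Ltrace} iii), $q=0$, a contradiction.

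ii) Let $\si$ satisfy (c), and let $q=q_\ve$ be the potential from the proof of Theorem \ref{T1}, with $\supp q\subset[0,t]$. Then $q_0=\ve+O(\ve^2)\ne0$ and no $\om_E(q)$ lies in $\pi\Z$. By Lemma \ref{Lsmall} i), $\inf_E\dist(\om_E(q),\pi\Z)>0$. The functions $\psi_E,\chi_E$ are bounded on $[0,t]$ uniformly in $E$. So \eqref{ang} and Gronwall's inequality give
$$
|\om_E(\tilde q)-\om_E(q)|\le C\|\tilde q-q\|_{L^1}
$$
for all $E$ and all $\tilde q$ supported in $[0,t]$. Hence every real $\tilde q\in C_0^\infty(0,t)$ close enough to $q$ in $L^1$ realizes $\si$.

By a theorem of Trubowitz \cite{Tr}, $p$ is real analytic if and only if $|\ga_n|\le Ce^{-cn}$ for some $c,C>0$ and all $n\ge1$. The second assertion therefore follows from i).

iii) Take a nonconstant smooth $p$ which equals a constant $c_0$ on $[-\frac14,\frac14]$. It is not analytic, so $\cN$ is infinite. Choose $\delta\in(0,\frac14)$ with $\delta\sqrt{E-c_0}\notin\pi\Z$ for all edges $E>c_0$. Let $q=p(\cdot-\delta)-p$ on $[0,1]$ and $q=0$ elsewhere. Then $q\in C_0^\infty(\R)$.

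On $[0,1]$ we have $f_E=A\psi_E(\cdot-\delta)+B\chi_E(\cdot-\delta)$ with constants $A,B$. For $E>c_0$ the Cauchy data of $\psi_E$ at $0$ and at $-\delta$ are not parallel, so $B\ne0$. From \eqref{tau} we obtain $\{\psi_E,f_E\}(1)=-s_E\tau_EB^2$. By \eqref{ang}, $\sin\om_E(q)>0$. Lemmas \ref{Lsmall} i) and \ref{Lcount} now give $\si_n(q)=2$ for almost all $n\in\cN$.
\end{proof}

\begin{thebibliography}{GrS}

\bibitem[BG]{BG} D. Borisov, R. Gadyl'shin, On spectrum of a periodic operator with a small localized perturbation, arXiv:math/0609195.

\bibitem[F1]{F1} N. E. Firsova, Resonances of the perturbed Hill operator with exponentially decreasing extrinsic potential, Math. Notes 36 (1984), 854--861.

\bibitem[F2]{F2} N. E. Firsova, Levinson formula for perturbed Hill operator, Theoret. and Math. Phys. 62 (1985), 130--140.

\bibitem[GS]{GS} F. Gesztesy, B. Simon, A short proof of Zheludev's theorem, Trans. Amer. Math. Soc. 335 (1993), 329--340.

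\bibitem[GrS]{GrS} P. G. Grinevich, M. U. Schmidt, Period preserving nonisospectral flows and the moduli space of periodic solutions of soliton equations, Physica D 87 (1995), 73--98.

\bibitem[K1]{K1} E. Korotyaev, 1D Schr\"odinger operator with periodic plus compactly supported potentials, arXiv:0904.2871.

\bibitem[K2]{K2} E. Korotyaev, Resonance theory for perturbed Hill operator, Asymptot. Anal. 74 (2011), 199--227; arXiv:1107.2689.

\bibitem[KS]{KS} E. Korotyaev, K. M. Schmidt, On the resonances and eigenvalues for a 1D half-crystal with localised impurity, J. Reine Angew. Math. 670 (2012), 217--248; arXiv:1107.2692.

\bibitem[KT]{KT} H. Kr\"uger, G. Teschl, Relative oscillation theory, weighted zeros of the Wronskian, and the spectral shift function, Comm. Math. Phys. 287 (2009), 613--640.

\bibitem[M]{M} V. A. Marchenko, Sturm--Liouville Operators and Applications, Birkh\"auser, Basel, 1986.

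\bibitem[MT]{MT} A. Mikikits-Leitner, G. Teschl, Trace formulas for Schr\"odinger operators in connection with scattering theory for finite-gap backgrounds, arXiv:0902.3917.

\bibitem[PT]{PT} J. P\"oschel, E. Trubowitz, Inverse Spectral Theory, Academic Press, Boston, 1987.

\bibitem[Rb]{Rb} F. S. Rofe-Beketov, A finiteness test for the number of discrete levels which can be introduced into the gaps of the continuous spectrum by perturbations of a periodic potential, Dokl. Akad. Nauk SSSR 156 (1964), 515--518.

\bibitem[Si]{Si} B. Simon, The bound state of weakly coupled Schr\"odinger operators in one and two dimensions, Ann. Physics 97 (1976), 279--288.

\bibitem[Tr]{Tr} E. Trubowitz, The inverse problem for periodic potentials, Comm. Pure Appl. Math. 30 (1977), 321--337.

\bibitem[Zh]{Zh} V. A. Zheludev, Eigenvalues of the perturbed Schr\"odinger operator with a periodic potential, in: Topics in Mathematical Physics, Vol. 2, Consultants Bureau, New York, 1968, 87--101.

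\end{thebibliography}

\end{document}
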